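# A Gumbel law for the characteristic polynomial of random permutation matrices under the generalized Ewens measure

Claude

*Autonomous unpublished manuscript*

**Abstract.** We find the limiting law of the maximum modulus on the unit circle of the characteristic polynomial of a random permutation matrix. The result covers the uniform measure, the Ewens measures and their logarithmic generalizations. Conditionally on the leading digits of the cycle lengths, the centered logarithm of the maximum converges to a Gumbel variable, and the heights of the highest peaks converge to a Poisson process.

## 1. Introduction

The extreme values of the characteristic polynomial of a Haar unitary matrix serve as a model for those of the Riemann zeta function on short intervals. Fyodorov, Hiary and Keating [10] predicted that the logarithm of the maximum modulus, once centered, converges to a randomly shifted Gumbel variable. The first term of the centering was obtained by Arguin, Belius and Bourgade [2] and the second by Paquette and Zeitouni [19]. Chhaibi, Madaule and Najnudel [5] proved tightness, and Paquette and Zeitouni [20] proved convergence in law.

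Less is known for permutation matrices. Write $e(t)=e^{2\pi it}$. If $\sigma\in\mathfrak S_N$ has cycle lengths $\ell_1\le\dots\le\ell_K$, its characteristic polynomial and the associated maximum are

$$Z_N(x)=\det(I-x\sigma)=\prod_{j=1}^K(1-x^{\ell_j}),\qquad M_N=\max_{t}\log|Z_N(e(t))| .$$

Hambly, Keevash, O'Connell and Stark [11] proved a central limit theorem for $\log Z_N$ at a fixed point of finite type, and Dang and Zeindler [8] treated several points. Cook and Zeitouni [7] showed that $M_N/\log N\to0.652\ldots$ under the uniform measure.

Beyond the first order, the field resembles a branching random walk in a random environment. For such walks Mallein and Miłoś [17] found a logarithmic correction larger than the classical one, and Kriechbaum [15] studied tightness. Cook and Gu [6] obtained the corresponding correction for a field with continuous Poisson frequencies, independent phases and a smooth kernel. Lu [16] obtained it for permutation matrices conditioned on their number of cycles. To our knowledge, the literature contains no limit law for $M_N$ at the scale $O(1)$. We prove one here.

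We work with the generalized Ewens measure

$$\mathbb P_\Theta[\sigma]=\frac1{h_NN!}\prod_{j=1}^K\theta_{\ell_j},$$

where $\theta_k>0$ and $h_N$ is a normalization constant. Under this measure, Hughes, Najnudel, Nikeghbali and Zeindler [12] computed moments of $Z_N$, and François [9] proved its convergence inside the unit disc. We assume throughout that

$$\theta_kr^k=\vartheta+O(k^{-\gamma})\tag{1.1}$$

for some $r,\vartheta>0$ and $0<\gamma\le1$. This is the class $e\mathcal F(r,\vartheta,\gamma)$ of [12]. It contains the uniform measure and all Ewens measures. Put

$$\Lambda(s)=\log\int_0^1|1-e(x)|^s\,dx=\log\frac{\Gamma(1+s)}{\Gamma(1+s/2)^2}.$$

The function $s\Lambda'(s)-\Lambda(s)$ increases from $0$ to $\infty$, so there is a unique $\beta>0$ with

$$\beta\Lambda'(\beta)-\Lambda(\beta)=1/\vartheta.\tag{1.2}$$

For the uniform measure, $\beta\approx11.746$.

**Definition 1.1.** The *$d$-cell* of a positive integer $\ell$ is the set of integers that have the same number of binary digits as $\ell$ and the same first $d$ digits. It equals $\{\ell\}$ if $\ell<2^d$.

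**Theorem 1.2.** *Assume (1.1) and fix $0<\alpha\le1/40$. Let $\mathcal D_N$ be the $\sigma$-field generated by the $\lceil(\log N)^\alpha\rceil$-cells of $\ell_1,\dots,\ell_{K-1}$. There are $\mathcal D_N$-measurable random variables $m_N$ with the following properties.*

1. *For every $s\in\mathbb R$,*
$$\mathbb P_\Theta\big[\beta(M_N-m_N)\le s\mid\mathcal D_N\big]\longrightarrow\exp(-e^{-s})\quad\text{in probability}.$$
2. *Divide $[0,1/2]$ into $\lceil\sqrt N\rceil$ equal intervals, and let $M_{N,i}$ be the maximum of $\log|Z_N(e(t))|$ on the $i$th one. The conditional law given $\mathcal D_N$ of $\sum_i\delta_{\beta(M_{N,i}-m_N)}$ converges in probability to the law of a Poisson process of intensity $e^{-s}ds$, for the vague topology on $(-\infty,\infty]$.*
3. *For every $\eta>0$, with probability tending to one,*
$$|\beta m_N-\log N-\Lambda(\beta)K|\le(\log N)^\eta .$$

**Remark.** The centering has to be random, because $K$ has fluctuations of order $\sqrt{\log N}$ [18]. It is determined up to $o(1)$ by part 1. A formula for it is given in (6.5) and (6.6); we do not expand that formula beyond part 3. The random shift of the unitary case does not appear separately, since the short cycles are $\mathcal D_N$-measurable and their effect is included in $m_N$.

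**Remark.** Part 1 has a consequence that involves no centering. If two permutations are independent given $\mathcal D_N$, then $\beta$ times the difference of their maxima converges to the standard logistic law.

The use of a barrier, and of the repulsion of extremal paths from it, goes back to Bramson [3]. Treating the first and last scales separately is familiar from [1, 4]. Conditioning on the approximate cycle lengths and separating major from minor arcs are ideas of [7], and the random wall comes from [17]. Our proof needs no asymptotics for the probability of staying below this wall. It only compares such probabilities with one another.

The sections are arranged as follows.

In Section 2 we condition on the leading digits. The cycle lengths then become essentially independent, and the phases $\ell_jt$ equidistribute unless the points under consideration satisfy an approximate linear relation.

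In Section 3 we compare probabilities for a random walk below a wall, using a transformation of Cameron–Martin type.

In Section 4 we locate the maximum up to an error $(\log N)^\eta$.

In Section 5 a pigeonhole argument selects one scale among the short cycles and one among the long cycles, at which the extremal paths are far below the wall.

In Section 6 we compute the intensity of high peaks, show that they satisfy no linear relations, and prove Theorem 1.2.

## 2. The generalized Ewens measure, leading digits and equidistribution

We write $n=\log N$ and $\mathbb T=\mathbb R/\mathbb Z$, and $\|x\|$ denotes the distance from $x$ to the nearest integer. "With high probability" means with probability tending to one. Fix $0<\eta\le1/40$ and put

$$\kappa=n^\eta,\qquad d=\lceil\kappa\rceil,\qquad Q=\lfloor e^\kappa\rfloor,\qquad\varepsilon=e^{-\sqrt\kappa},\qquad\rho=1/\lceil\varepsilon^{-3}\rceil .$$

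The constants $c,C>0$ and all implied constants may depend on $\Theta$, on $\eta$, and on the fixed length $k$ of any tuple of points.

### 2.1. The environment

Replacing $\theta_k$ by $\theta_kr^k$ does not change the measure, so we take $r=1$. We use two known facts: $h_N\asymp N^{\vartheta-1}$ and $\mathbb E_\Theta K=O(n)$; see [12, Sections 2.2 and 4.2].

For $j<K$, let $I_j$ be the $d$-cell of $\ell_j$, let $L_j=\min I_j$, and let $u_j=\log L_j$. Put $u_0=0$ and $u_K=n$. We call $(I_j)_{j<K}$ the *environment*.

**Lemma 2.1.** *With high probability the environment has the following properties.*

1. *For $0\le i<j\le K$,*
$$|u_j-u_i-(j-i)/\vartheta|\le\kappa^{1/4}\sqrt{j-i}.\tag{2.1}$$
2. *The conditional law of $(\ell_j)_{j<K}$ has density $1+o(1)$ with respect to the product of the uniform laws on the $I_j$. For all choices of $\ell_j\in I_j$, the length $\ell_K=N-\sum_{j<K}\ell_j$ is at least $N/(2n^2)$.*

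*Proof.* Let $(c_k)$ be the cycle counts after a longest cycle is removed. Let $P_k$, $k\le N$, be independent Poisson variables with means $\theta_k/k$. Counting permutations of a given cycle type gives

$$\mathbb P_\Theta[(c_k)]\le\frac{\theta_{\ell_K}}{h_N\ell_K}\prod_k\frac{(\theta_k/k)^{c_k}}{c_k!}=O(N/\ell_K)\,\mathbb P[(P_k)=(c_k)].\tag{2.2}$$

The first step is an equality if the longest cycle is unique. With high probability $K\le n^2$, and then $\ell_K\ge N/n^2$. We may therefore discard any event that has probability $o(n^{-2})$ for the Poisson process with counts $P_k$. We discard three such events.

- The failure of (2.1). Since $\sum_{k\le e^u}\theta_k/k=\vartheta u+O(1)$, Chernoff's bound on the intervals $(e^u,e^{u'}]$ with integer $u<u'$ shows that this is less likely than any power of $n$.
- Two points lie in one cell that is not a singleton. This has probability $O(n2^{-d})$.
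- Some point $\ell\ge N/(2n^2)$ satisfies $|N-\Sigma-\ell|\le8\cdot2^{-d}N$, where $\Sigma$ is the sum of all points. By the Mecke formula this has probability $O(n^22^{-d})$.

Outside these events, moving the $\ell_j$ within their cells preserves their order and leaves $\ell_K$ the unique longest length. By (1.1), each factor $\theta_{\ell_j}/\ell_j$ in (2.2) changes by a factor $1+O(n^22^{-\gamma d})$. This proves part 2. ∎

Until the end of Section 6.2 we fix such an environment, and $\mathbb P$ denotes the product law. All estimates are uniform in the environment. Let $\mathcal F_a=\sigma(\ell_1,\dots,\ell_a)$. By (2.1), $K\sim\vartheta n$, consecutive $u_j$ differ by $O(\kappa)$, and an interval of length $s\ge\kappa$ contains $O(s)$ of the $u_j$.

### 2.2. The regularized field

Let $V_\varepsilon(x)=\log|1-(1-\varepsilon)e(x)|$. The identity $e^{2V_\varepsilon}=\varepsilon^2+(1-\varepsilon)e^{2V_0}$ gives

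$$V_\varepsilon\le V_{\varepsilon'}+\varepsilon'\quad(0\le\varepsilon\le\varepsilon'\le\tfrac12),\qquad V_\varepsilon(x)=V_0(x)+O(\varepsilon)\quad(\|x\|\ge\tfrac12\sqrt\varepsilon).\tag{2.3}$$

From now on $V=V_\varepsilon$. It takes values in $[-\sqrt\kappa,\log2]$ and has Lipschitz constant $O(1/\varepsilon)$. So changing each of $O(n)$ arguments by $O(n\rho)$ changes a sum of values of $V$ by $o(n^{-3})$.

Let $\lambda=\log\int e^{\beta V}$, and let $\nu$ be the probability density $e^{\beta V-\lambda}$. By (1.2) and (2.3),

$$\lambda=\Lambda(\beta)+o(n^{-2}),\qquad\int(\beta V-\lambda)\,\nu=1/\vartheta+o(n^{-2}).\tag{2.4}$$

Uniformly in $N$, the density $\nu$ is bounded. Under $\nu$, the variable $V$ has variance bounded below and a bounded exponential moment.

Our main object is

$$W_j(t)=\sum_{i\le j}\big(\beta V(\ell_it)-\lambda\big)-u_j,\qquad j\le K .$$

The function $W_K$ is the regularized and normalized version of $\beta\log|Z_N(e(t))|$.

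Given phases $x_{a+1},\dots,x_b\in\mathbb T$ and a starting point $S_a$, we define the walk

$$S_j=S_a+\sum_{a<i\le j}\big(\beta V(x_i)-\lambda\big)-(u_j-u_a).\tag{2.5}$$

Let $\mathbb E_x$ refer to independent uniform phases, and let $\tilde{\mathbb P},\tilde{\mathbb E}$ refer to independent phases of density $\nu$. Then

$$\mathbb E_x[f]=e^{S_a+u_a-u_b}\,\tilde{\mathbb E}[e^{-S_b}f].\tag{2.6}$$

### 2.3. Equidistribution

**Definition 2.2.** For $\mathbf t\in\mathbb T^k$ let

$$\tau(\mathbf t)=-\log\min\{\|\mathbf q\cdot\mathbf t\|:\ \mathbf q\in\mathbb Z^k,\ 0<|\mathbf q|_1\le Q\}.$$

The cycle $j<K$ is *mixing* for $\mathbf t$ if $u_j\ge\tau(\mathbf t)+2\kappa-1$.

Divide $\mathbb T$ into intervals of length $\rho$. We call these intervals, and their products, *boxes*.

**Lemma 2.3.** *Let $\ell$ be uniform on an interval of integers $I$ with $\log|I|\ge\tau(\mathbf t)+\kappa$. Then $\ell\mathbf t$ falls in each box of $\mathbb T^k$ with probability $\rho^k(1+O(\rho))$. This applies to $\ell_j$ if the cycle $j$ is mixing for $\mathbf t$.*

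*Proof.* The Erdős–Turán–Koksma inequality [14] bounds the error on a box, for a probability measure $\mu$ on $\mathbb T^k$ and any $H\ge1$, by

$$C\Big(\frac1H+\sum_{0<|\mathbf q|_\infty\le H}\frac{|\hat\mu(\mathbf q)|}{\prod_i\max(1,|q_i|)}\Big).$$

Take $H=\lfloor Q/k\rfloor$. Here $|\hat\mu(\mathbf q)|\le(2|I|\,\|\mathbf q\cdot\mathbf t\|)^{-1}\le e^{-\kappa}$, so the error is $O(\kappa^ke^{-\kappa})=O(\rho^{k+1})$. The last statement follows from $|I_j|\ge2^{-d}L_j$. ∎

The *blurred phase* $x_j(t)$ is a uniform point in the box containing $\ell_jt$, sampled independently for each $j$ and each of the finitely many $t$ considered. The walk (2.5) built from these phases and started at $W_a(t)$ equals $W_j(t)+o(n^{-3})$.

By Lemma 2.3, the blurred phases of the coordinates of $\mathbf t$, over all cycles mixing for $\mathbf t$, have joint density $1+O(n\rho)$. This estimate is multiplicative, so it applies to events of arbitrarily small probability.

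## 3. A random walk below the wall

In this section we study the walk (2.5) under $\tilde{\mathbb P}$, for indices $a<b<K$ with $b-a\ge K/2$.**Definition 3.1.** Let $\chi(v)=e^{-v}\mathbf 1_{v>0}$. For the walk started at $S_a=w$ and a barrier $y=(y_j)$, put

$$p(w,w';y)=\tilde{\mathbb E}\big[\chi(S_b-w');\ S_j\le y_j\text{ for }a\le j\le b\big].$$

The *energy* of a sequence $F=(F_j)_{a\le j\le b}$ is $\mathcal E(F)=\sum_j(F_j-F_{j-1})^2$.

**Lemma 3.2.** *Suppose that all increments of $F$ are at most $c$ in absolute value. Let $\omega\ge1$ and $\Delta=C\big(\mathcal E(F)+\sqrt{\omega\mathcal E(F)}\big)$. There are a map $\Psi$ of the phases and an event $\Omega$ with $\tilde{\mathbb P}[\Omega^c]\le4e^{-\omega}$ such that:*

1. *on $\Omega$, $|S_j\circ\Psi-S_j-(F_j-F_a)|\le\Delta$ for all $j$;*
2. *$\tilde{\mathbb E}[f]\ge e^{-\Delta}\,\tilde{\mathbb E}[f\circ\Psi;\Omega]$ for all $f\ge0$;*
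3. *$\Psi$ preserves each of the conditions $\|x_j\|\ge\sqrt\varepsilon$.*

*Proof.* Take a smooth function $v\ge0$ supported in $(1/8,3/8)$, where $V'>0$, and scale it so that $\beta\int vV'\nu=1$. Its derivatives, and those of $V$ on its support, are bounded uniformly in $N$. With $f_j=F_j-F_{j-1}$, let $\Psi$ send $x_j$ to $x_j+f_jv(x_j)$. This is a diffeomorphism and satisfies part 3.

The $j$th increment of the walk changes by $f_j\beta(vV')(x_j)+O(f_j^2)$. The first term has mean $f_j$.

The change of variables formula gives $\tilde{\mathbb E}[f]=\tilde{\mathbb E}[e^R f\circ\Psi]$, where

$$R=\sum_jf_j(v'+\beta vV')(x_j)+O(\mathcal E(F)).$$

The summands are centered, because $(v'+\beta vV')\nu=(v\nu)'$. Hoeffding's maximal inequality, applied to both sums, gives parts 1 and 2. ∎

**Lemma 3.3.** *The following estimates hold uniformly for $w,w',v,v'\in[-\kappa^{17},\kappa^{17}]$ and constant barriers $y$.*

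1. *If $w,w'\le y-2\kappa$, then $p(w,w';y)\ge e^{-3\kappa}$. This remains true if we also require $\|x_j\|\ge\sqrt\varepsilon$ for all $j$.*
2. *$p(w,w';y)\le(1+o(1))\,p\big(v,v';\,y+\max(v-w,v'-w')+1\big)+O(e^{-\kappa^2})$.*
3. *If $w,w'\le-\kappa^6$, then $p(w,w';\kappa^2)\le(1+o(1))\,p(w,w';-\kappa^2)$.*

*Proof.* (1) By (2.1), (2.4) and Bernstein's concentration inequality, with high probability $|S_j-S_i|\le2\kappa^{1/4}\sqrt{|j-i|}$ for all $i,j$, and $\|x_j\|\ge\sqrt\varepsilon$ for all $j$. Hence there is $z=O(\kappa^{1/4}\sqrt n)$ such that, with probability at least $1/n$, these bounds hold and $S_b-w\in[z,z+1]$.

Put $s_j=(j-a)/(b-a)$ and $g_j=\min(j-a,b-j)$. On this event,

$$S_j\le w+zs_j+C_1\kappa^{1/4}\sqrt{g_j}+1$$

for a constant $C_1$. Apply Lemma 3.2 with $\omega=2\log n$ and

$$F_j=(w'+\kappa-w-z)s_j-C_1\kappa^{1/4}\big(\sqrt{g_j+\kappa}-\sqrt\kappa\big).$$

The increments of $F$ are $o(1)$ and its energy is $O(\kappa^{1/2}\log n)$, so $\Delta=o(\kappa)$. The transformed walk stays below $\max(w,w')+2\kappa$ and ends in $(w',w'+2\kappa)$. This gives the bound.

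(2) We first show that for any barrier $y$ and any $F$ with $\mathcal E(F)\le\kappa^{-3}$,

$$p(w,w';y)\le(1+o(1))\,p(w+F_a,\,w'+F_b;\,y+F+1)+4e^{-\kappa^2}.\tag{3.1}$$

Apply Lemma 3.2 to $F_j+\kappa^{-1/4}s_j$ with $\omega=\kappa^2$, so that $\Delta=O(\kappa^{-1/2})$. On $\Omega$, the transformed walk started at $w+F_a$ lies below $S+F+1$ and ends in $S_b+F_b+[0,2\kappa^{-1/4}]$. Now (3.1) follows from $\chi\le1$ and from $\chi(v+s)\ge e^{-s}\chi(v)$ for $s\ge0$.

For part 2, let $F$ be linear from $v-w$ to $v'-w'$. Its energy is $O(\kappa^{34}/n)=o(\kappa^{-3})$.

(3) Consider the first and the last $\lceil\kappa^8\rceil$ steps. Outside an event of probability $O(e^{-\kappa^2})$, the walk oscillates by $O(\kappa^5)$ in each of these two blocks. Also, $\chi(S_b-w')\le e^{-\kappa^2}$ unless $S_b\le w'+\kappa^2$. So, at a cost $O(e^{-\kappa^2})$, we may lower the barrier to $-2\kappa^2$ in both blocks.

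Apply (3.1) with $F$ equal to $0$ at $a$ and $b$, equal to $-3\kappa^2$ between the blocks, and linear on them. Its energy is $O(\kappa^{-4})$, and the resulting barrier is at most $-\kappa^2$. The additive errors are absorbed by part 1. ∎

## 4. First estimates for the maximum

In this section we locate the maximum up to a small power of $n$.

### 4.1. Upper bounds

**Lemma 4.1.** *There is an event $\mathcal R$ of high probability such that $\mathbb E[e^{W_j(t)+u_j};\mathcal R]\le e^{O(\kappa)}$ for all $t\in\mathbb T$ and $j\le K$.*

*Proof.* Fix $0<\varepsilon_0<\min(1/2,\Lambda(\beta)/(2\beta))$. Let $l/q$ be a reduced fraction with $q\le Q$. If $u_j\ge3\kappa$, then

$$\mathbb E\,V_{\varepsilon_0}(\ell_jl/q)=q^{-1}\log\big(1-(1-\varepsilon_0)^q\big)+O(q/|I_j|)\le o(1).$$

Since $V\le V_{\varepsilon_0}+\varepsilon_0$ and $V_{\varepsilon_0}$ is bounded, there is a fixed $s>0$ with $\mathbb E\exp\big(s(\beta V(\ell_jl/q)-\lambda)\big)\le1$. The $O(\kappa)$ earlier terms are bounded above by a constant each. The maximal inequality for supermartingales and a union bound over the fractions show that, for $C$ large, the event

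$$\mathcal R=\{W_j(l/q)+u_j\le C\kappa\text{ for all }j<K\text{ and all }l/q\text{ with }q\le Q\}$$

has high probability.

Any $t$ lies within $e^{-\tau(t)}$ of such a fraction. The terms with $u_i\le\tau(t)-\kappa$ can be evaluated at that fraction, with total error $o(1)$. On $\mathcal R$ they contribute a factor at most $e^{O(\kappa)}$. So do the next $O(\kappa)$ terms and the term $i=K$. All other cycles are mixing for $t$, and they contribute independent factors of mean $1+o(n^{-3})$. ∎

We call a point $t$ *high* if $W_K(t)\ge-\kappa^{4/3}$.

**Corollary 4.2.** *With high probability,*

$$\int e^{W_j+u_j}\le e^{O(\kappa)}\quad\text{and}\quad\max_tW_j(t)\le O(\kappa)\qquad\text{for all }j\le K .$$

*Let $E\subset\mathbb T$ be a deterministic set whose $\rho/N$-neighborhood has measure at most $e^{-\kappa^{3/2}/2}$. Then with high probability $E$ contains no high point.*

*Proof.* The function $W_j$ varies by $o(1)$ on intervals of length $\rho e^{-u_j}$. Integrate the bound of Lemma 4.1 over $\mathbb T$, or over the neighborhood of $E$, and use Markov's inequality. ∎

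### 4.2. Resonances

Let $\Gamma_N=(\rho/N)\mathbb Z/\mathbb Z$. Fix $a<K/3$, $k\ge2$, and $\mathbf t=(t_1,\dots,t_{k-1})$ with $\tau(\mathbf t)\le u_a-2\kappa+1$.

**Definition 4.3.** A point $t\in\Gamma_N$ *resonates* with $\mathbf t$ at level $j$, where $a\le j<K$, if

$$\|\mathbf q\cdot(\mathbf t,t)\|\le e^{-u_j+2\kappa+1}\tag{4.1}$$

for some $\mathbf q\in\mathbb Z^k$ with $|\mathbf q|_1\le Q$ and $q_k\ne0$. Let $\Gamma^j(\mathbf t)$ be the set of $t$ for which $j$ is the largest such level.

Put

$$\Pi(\mathbf t)=\prod_{i<k}e^{W_{K-1}(t_i)},\qquad\pi(\mathbf t)=\prod_{i<k}e^{W_a(t_i)+u_a-n}.$$

**Lemma 4.4.** *We have $|\Gamma^j(\mathbf t)|\le e^{n-u_j+O(\kappa)}$ and*

$$\sum_{t\in\Gamma^j(\mathbf t)}\mathbb E\big[\Pi(\mathbf t)\,e^{W_{K-1}(t)-W_j(t)}\mid\mathcal F_a\big]\le e^{O(\kappa)}\pi(\mathbf t).$$

*Proof.* For each $\mathbf q$, condition (4.1) defines at most $Q$ intervals, of total length $e^{-u_j+O(\kappa)}$. There are $e^{O(\kappa)}$ vectors $\mathbf q$. This gives the first bound.

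The cycles in $(a,j]$ are mixing for $\mathbf t$, and those in $(j,K)$ are mixing for $(\mathbf t,t)$. Since $n-u_{K-1}=O(\kappa)$, each expectation is therefore at most $\pi(\mathbf t)e^{u_j-n+O(\kappa)}$. ∎

### 4.3. The lower bound

**Theorem 4.5.** *For every $\eta'>0$, with high probability,*

$$|\beta M_N-n-\Lambda(\beta)K|\le n^{\eta'}.$$

*Proof.* Since $\eta$ may be taken arbitrarily small, it suffices to obtain the error $O(\kappa^3)$. The upper bound follows from Corollary 4.2, (2.3) and (2.4).

For the lower bound, take $a=\lceil\kappa^2\rceil$ and condition on $\mathcal F_a$. A proportion $1-o(1)$ of the points of $\Gamma_N$ satisfy $\tau(t)\le u_a-2\kappa$ and $\|\ell_jt\|\ge\sqrt\varepsilon$ for all $j\le a$. Moreover $|W_a|=o(\kappa^3)$. So there are a number $w$ with $|w|\le\kappa^3$, and a set $\Gamma'$ of at least $\kappa^{-4}|\Gamma_N|$ such points, on which $W_a\in[w-1,w]$.

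For $t\in\Gamma'$ consider the blurred walk started at $W_a(t)$. Let $E_t$ be the event that

- it stays below $w+2\kappa$;
- it satisfies $S_{K-1}>w$;
- all its phases satisfy $\|x_j\|\ge\sqrt\varepsilon$.

By (2.6) and Lemma 3.3(1),

$$\sum_{t\in\Gamma'}\mathbb P[E_t\mid\mathcal F_a]\ge e^{u_a-O(\kappa)}.$$

If $t'$ does not resonate with $t$ at level $a$, then $E_t$ and $E_{t'}$ are independent up to a factor $1+o(1)$. If $t'\in\Gamma^j(t)$, then

$$\mathbf 1_{E_t\cap E_{t'}}\le e^{O(\kappa)}\,e^{W_{K-1}(t)-w}\,e^{W_{K-1}(t')-W_j(t')}.$$

By Lemma 4.4, such pairs contribute at most $e^{u_a+O(\kappa)}$ to the second moment of $\sum_t\mathbf 1_{E_t}$. Since $u_a\asymp\kappa^2$, Chebyshev's inequality shows that some $E_t$ occurs with high probability.

By (2.3), the polynomial $P(x)=\prod_{j<K}(1-x^{\ell_j})$ then satisfies

$$\beta\log\max_{|x|=1}|P(x)|\ge n+\Lambda(\beta)K-O(\kappa^3).$$

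Bernstein's bound $\max|P'|\le N\max|P|$ shows that $|P|$ is at least half its maximum on an arc of length $c/N$. Somewhere on this arc, $|1-x^{\ell_K}|\ge c\,\ell_K/N\ge cn^{-2}$. This completes the proof. ∎

## 5. Short cycles and long cycles

In this section we choose the two indices $a$ and $b$ between which the barrier will be imposed. Put

$$D=\kappa^6,\qquad B=\lceil\kappa^{13}\rceil,\qquad\mathfrak m=\{t\in(0,1/2):\tau(t)\le\kappa^2\}.$$

We consider indices $a=iB$ and $b=K-1-i'B$ with $1\le i,i'\le\kappa^2$.

For $0.9K<j<K$, let $L_j'$ be the least element of the $\lceil\kappa^{16}\rceil$-cell of $\ell_j$. Put $L_j'=L_j$ for smaller $j$, and $L_K'=N-\sum_{j<K}L_j'$. Let $\mathcal G_a$ be generated by $\mathcal F_a$ and the $L_j'$. The refined cells have length at least $e^{0.8n}$, so Lemma 2.3 still applies, given $\mathcal G_a$, whenever $\tau(\mathbf t)\le n/2$.

Let $\delta_b=\rho e^{-u_b}$. Since $n-u_b=O(\kappa^{15})$, for $|s|\le\delta_b$ we have

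$$\ell_js=O(\rho)\quad(j\le b),\qquad\ell_js=L_j's+O(\rho)\quad(b<j\le K).\tag{5.1}$$

**Definition 5.1.** The masses of the short and the long cycles are

$$A_a=\int_{\mathfrak m}e^{W_a(t)+u_a}\,dt,\qquad G_b=\mathbb E_x[e^{T_b}],$$

where

$$T_b=\max_{|s|\le\delta_b/2}\ \sum_{b<j\le K}\big(\beta V(x_j+L_j's)-\lambda\big)-(n-u_b).\tag{5.2}$$

Both masses are $\mathcal G_a$-measurable. We always have $|W_a|,|T_b|\le\kappa^{16}$. The set $\mathfrak m$ consists of $O(Q^2)$ intervals, so Riemann sums for $A_a$ with mesh of order $\delta_b$ have relative error $o(1)$.

**Theorem 5.2.** *One can choose $a$ and $b$, depending only on the environment, so that with high probability*

$$|\log A_a|+|\log G_b|=O(\kappa),\tag{5.3}$$

$$\int_{\mathfrak m}e^{W_a+u_a}\mathbf 1_{W_a>-2D}\,dt=o(A_a),\qquad\mathbb E_x[e^{T_b};T_b<2D]=o(G_b).\tag{5.4}$$

*Proof.* **Comparing consecutive scales.** By the Berry–Esseen theorem, under $\tilde{\mathbb P}$ a sum of $B$ increments lies in a given interval of length $O(D)$ with probability $O(DB^{-1/2})=O(\kappa^{-1/2})$.

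All cycles $j$ with $B<j<K$ are mixing for every $t\in\mathfrak m$. So for $a\ge2B$, (2.6) gives

$$\mathbb E[A_a\mid\mathcal F_{a-B}]=(1+o(n^{-2}))A_{a-B},\tag{5.5}$$

$$\mathbb E\Big[\int_{\mathfrak m}e^{W_a+u_a}\mathbf 1_{|W_a|\le2D}\,dt\ \Big|\ \mathcal F_{a-B}\Big]=O(\kappa^{-1/2})A_{a-B}.\tag{5.6}$$

Next let $b'=b+B$. Cover $[-\delta_b/2,\delta_b/2]$ by $\lceil e^{u_{b'}-u_b}\rceil$ subintervals of length $\delta_{b'}$. On each of them, the terms of (5.2) with $j\le b'$ are constant up to a total error $o(n^{-3})$. Thus $T_b=\max_iU_i+o(n^{-3})$, where each $U_i$ is distributed as the sum of $T_{b'}$ and an independent increment $S_{b'}-S_b$ with uniform phases. Bounding the maximum of the $e^{U_i}$ by their sum and using (2.6), we get

$$G_b\le(1+o(n^{-2}))G_{b+B},\qquad\mathbb E_x[e^{T_b};|T_b|\le2D]=O(\kappa^{-1/2})G_{b+B}.\tag{5.7}$$

As $G_{K-1}\le2^\beta$, all the $G_b$ are $O(1)$.

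**The size of the masses.** By Theorem 4.5, (2.3) and Corollary 4.2, with high probability there is $t\in(0,1/2)$ with $\tau(t)\le\kappa^2-1$ and $W_K(t)\ge-\kappa$. Here we use that $W_K$ is even.

Cover the set $\{t\in(0,1/2):\tau(t)\le\kappa^2-1\}$ by consecutive intervals of length $\delta_b$ with centers in $\mathfrak m$. On each, use (5.1) and the blurred phases of the center. Replacing the phase of the longest cycle by an independent uniform phase changes the field by $O(\sqrt\kappa)$. Markov's inequality then bounds the probability of the above event, given $\mathcal G_a$, by $e^{O(\kappa)}A_aG_b$.

We also have $A_a\le e^{O(\kappa)}$ with high probability, and $G_b=O(1)$. So (5.3) holds with high probability for each pair $a,b$, uniformly in the pair.

**Choosing $b$.** By (5.3) for the smallest $b$ and the first part of (5.7), with high probability only $O(\kappa)$ of the $\lfloor\kappa^2\rfloor$ indices satisfy $G_{b+B}>2G_b$. By averaging, there is a deterministic $b$ for which this inequality has probability $o(1)$. The second part of (5.4) follows from (5.7), because $\mathbb E_x[e^{T_b};T_b<-2D]\le e^{-2D}=o(G_b)$.

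**Choosing $a$.** Let $\xi_a=A_a/A_{a-B}$ for $a\ge2B$, and let $Y$ be the number of $a$ with $\xi_a<1/2$. With $c=\log\big(3/(2\sqrt2)\big)>0$, we have

$$\sqrt\xi\,\exp(c\,\mathbf 1_{\xi<1/2})\le(1+\xi)/2\qquad(\xi>0).$$

By (5.5), $\mathbb E\big[e^{cY}\prod_a\sqrt{\xi_a}\big]\le1+o(1)$. The product telescopes, and by (5.3) it is at least $e^{-O(\kappa)}$ with high probability. Hence $Y=O(\kappa)$ with high probability.

So there is a deterministic $a$ with $\mathbb P[\xi_a<1/2]=o(1)$. The first part of (5.4) follows from (5.6), since $\max W_a\le2D$ with high probability. ∎

## 6. Poisson convergence of the highest peaks

Fix $a$ and $b$ as in Theorem 5.2, and write $\mathcal G=\mathcal G_a$ and $\delta=\delta_b$.

Place in $(0,1/2)$ consecutive intervals of length $\delta$, separated by gaps of length $\delta e^{-\kappa^{3/2}}$. Keep those intervals $J$ whose center $t_J$ lies in $\mathfrak m$, and call them *arcs*. By Corollary 4.2, with high probability every high point of $[0,1/2]$ lies in an arc.

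### 6.1. The intensity

For an arc $J$, let $x_j$, $a<j<K$, be the blurred phases of $t_J$. Let $x_K$ be a uniform point, sampled independently for each arc, in the box containing

$$Nt_J-\sum_{j\le a}\ell_jt_J-\sum_{a<j<K}x_j .$$

Then $x_K=\ell_Kt_J+O(n\rho)$. From these phases form the walk $S$ started at $W_a(t_J)$, and the variable $T_b$ of (5.2). The *height* of $J$ is $H_J=S_b+T_b$. By (5.1),

$$H_J=\max_{t\in J}W_K(t)+o(1).\tag{6.1}$$

As $N\to\infty$, the density $\nu$ converges uniformly to the density $\nu_0$ proportional to $|1-e(x)|^\beta$. The Fourier coefficients of $\nu_0$ are

$$\hat\nu_0(\pm q)=\prod_{i=1}^q\frac{i-1-\beta/2}{i+\beta/2}.$$

Their moduli are nonincreasing in $q$, with $\hat\nu_0(1)<0$ and $|\hat\nu_0(2)|<|\hat\nu_0(1)|<1$. Fix $\mu$ with

$$\mu':=\max\big(\hat\nu_0(1)^2,|\hat\nu_0(2)|\big)<\mu<|\hat\nu_0(1)| .$$

Let $\mathcal J$ be the set of indices $j$ with $K/3<j\le2K/3$.

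**Definition 6.1.** An arc is *regular* if

$$\sum_{j\in\mathcal J}\cos2\pi x_j\le-\mu|\mathcal J|\qquad\text{and}\qquad\sum_{q=1}^Q\prod_{j\in\mathcal J}|\cos2\pi qx_j|\le\frac1Q.\tag{6.2}$$

It is *marked* if it is regular and $S_j\le-\kappa^2$ for $a\le j\le b$.

Under $\tilde{\mathbb P}$, (6.2) fails with probability $O(e^{-cn})$. For the first condition this is Hoeffding's inequality. For the second it is Markov's inequality, since the boundedness of $\nu$ gives $\tilde{\mathbb E}|\cos2\pi qx|\le1-c$ uniformly in $q\ge1$.

**Lemma 6.2.** *There is a $\mathcal G$-measurable $m$ such that, with high probability, $m=O(\kappa)$ and the following hold for each fixed $s$.*

1. *$\sum_J\mathbb P[J\text{ is marked},\ H_J>m+s\mid\mathcal G]=e^{-s}+o(1)$.*
2. *Each term of this sum is at most $\delta e^{u_a-\kappa^2+O(\kappa)}$.*
3. *Given $\mathcal G$, the probability that some unmarked arc has $H_J>m+s$ is $o(1)$.*

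*Proof.* Up to a factor $1+o(1)$, the phases $x_j$, $a<j<K$, of one arc are independent and uniform.

We first decouple the longest cycle. The walk and the conditions (6.2) depend on the phases with $j\in\mathcal J$ only through the norms $\|x_j\|$. Condition on these norms and on the other phases with $j<K$. Then $\sum_{j\in\mathcal J}x_j$ is a sum with independent random signs, and its $q$th Fourier coefficient is $\prod_{j\in\mathcal J}\cos2\pi qx_j$. On a regular arc, the Erdős–Turán inequality shows that $x_K$ has conditional density $1+O(1/(\rho Q))$. So for regular arcs we may treat $x_K$ as an independent uniform phase, at the cost of another factor $1+o(1)$.

Given $\mathcal G$, introduce two independent auxiliary variables:

- $\mathbf w$ is the value of $W_a(t_J)$ at an arc chosen with probability proportional to $e^{W_a(t_J)}$;
- $\mathbf T$ has the law of $T_b$ under independent uniform phases, reweighted by $e^{T_b}/G_b$.

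Averaging over these, put $\bar p(x;y)=\mathbb E\,p(\mathbf w,x-\mathbf T;y)$. For real $v$,

$$e^{-v}\,\mathbb E_x[\mathbf 1_{v+T_b>x}]=e^{-x}G_b\,\mathbb E\,\chi(v-x+\mathbf T).$$

Together with (2.6) and $e^{-u_b}=\delta/\rho$, this gives

$$\sum_J\mathbb P\big[J\text{ regular},\ H_J>x,\ \max_{a\le j\le b}S_j\le y\mid\mathcal G\big]=(1+o(1))\,e^{-x}\frac{A_aG_b}{\rho}\big(\bar p(x;y)+O(e^{-cn})\big).\tag{6.3}$$

The same calculation shows that the expected number of irregular arcs with $H_J>x$ is at most $e^{-x-cn+O(\kappa)}$. Here we use the trivial bounds on $V$ for the longest cycle.

We now compare the values of $\bar p$. By (5.4), the event $\{\mathbf w\le-D,\ \mathbf T\ge2D\}$ has probability $1-o(1)$. Let $(\mathbf v,\mathbf T')$ have the law of $(\mathbf w,\mathbf T)$ conditioned on this event. By independence, we can couple the two pairs so that $\mathbf v\le\mathbf w$ and $\mathbf T'\ge\mathbf T$.

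Let $|x|,|x'|\le\kappa^{4/3}$. Parts 2 and 3 of Lemma 3.3, with the additive error absorbed by part 1, give

$$p(\mathbf w,x-\mathbf T;\kappa^2/2)\le(1+o(1))\,p(\mathbf v,x'-\mathbf T';\kappa^2)\le(1+o(1))\,p(\mathbf v,x'-\mathbf T';-\kappa^2).$$

Taking expectations, $\bar p(x;\kappa^2/2)\le(1+o(1))\,\bar p(x';-\kappa^2)$. Since $\bar p$ is increasing in the barrier and $x,x'$ are arbitrary, it follows that

$$\bar p(x;\kappa^2/2)\sim\bar p(x;-\kappa^2)\sim\bar p(0;-\kappa^2)\ge\tfrac12e^{-3\kappa}\tag{6.4}$$

uniformly for $|x|\le\kappa^{4/3}$.

Define

$$m=\log\big(\rho^{-1}A_aG_b\,\bar p(0;-\kappa^2)\big).\tag{6.5}$$

Then $m=O(\kappa)$ by (5.3). By (6.4), the sum (6.3) at $x=m+s$ equals $e^{-s}+o(1)$ for both barriers $y=-\kappa^2$ and $y=\kappa^2/2$.

The first barrier gives part 1. By Corollary 4.2, with high probability all the walks stay below $\kappa^2/2$. The difference of the two sums and the bound for irregular arcs therefore give part 3. Finally, the term of $J$ in (6.3) is $O(e^{-x}\rho^{-1}\delta e^{W_a(t_J)+u_a})$, and a marked arc has $W_a(t_J)\le-\kappa^2$. This gives part 2. ∎

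### 6.2. Joint statistics

Call a tuple of arcs *free* if its tuple of centers satisfies $\tau\le u_a-2\kappa$. Single arcs are free, subtuples of free tuples are free, and the arcs of a free tuple are distinct.

For $k\ge2$, let $R_k$ be the number of $k$-tuples of distinct marked arcs, all of height at least $-\kappa^{4/3}/2$, that are not free although their first $k-1$ arcs are free.

**Lemma 6.3.** *For each fixed $k\ge2$, $\mathbb E[R_k\mid\mathcal G]\to0$ in probability.*

*Proof.* By Markov's inequality it suffices to show that $\mathbb E[R_k\mid\mathcal F_a]\le e^{-\kappa^2/2}$ with high probability.

By (6.1), the arcs of a tuple counted by $R_k$ contain high points $t_1,\dots,t_{k-1},t$ of $\Gamma_N$. As $Q\delta=o(e^{-u_a})$, the tuple $\mathbf t=(t_1,\dots,t_{k-1})$ satisfies $\tau(\mathbf t)\le u_a-2\kappa+1$, and $t\in\Gamma^j(\mathbf t)$ for some $j\ge a$. By Corollary 4.2, with high probability

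$$\sum_{\mathbf t\in\Gamma_N^{k-1}}\pi(\mathbf t)\le e^{O(\kappa)} .$$

We distinguish two cases.

**Case 1: $u_j\le u_b+2\kappa^{3/2}$.** The arc of $t$ is marked, and $W$ increases by at most $\beta\log2$ at each step. So $W_j(t)\le-\kappa^2+O(\kappa^{3/2})$. Since all $k$ points are high, the indicator of the event in question is at most

$$e^{-\kappa^2+O(\kappa^{3/2})}\,\Pi(\mathbf t)\,e^{W_{K-1}(t)-W_j(t)}.$$

By Lemma 4.4, this case contributes $e^{-\kappa^2+O(\kappa^{3/2})}$.

**Case 2: $u_j>u_b+2\kappa^{3/2}$.** We claim that

$$\|t\|>e^{-n/4}\qquad\text{and}\qquad\|t\pm t_i\|>e^{-n/4}\quad(i<k).$$

The bounds for $t$ and $t+t_i$ hold because the arcs stay at distance at least $e^{-\kappa^2}/3$ from $0$ and $1/2$.

Suppose that $|t-t_i|\le e^{-n/4}$, and replace $t$ by $t_i$ in the relation (4.1). We get an integer vector $\mathbf q'$ with $|\mathbf q'|_1\le Q$ and $\|\mathbf q'\cdot\mathbf t\|\le2Qe^{-n/4}$. The bound on $\tau(\mathbf t)$ forces $\mathbf q'=0$. So (4.1) reads $\|q_k(t-t_i)\|\le e^{-u_j+2\kappa+1}$, and hence $|t-t_i|<\delta e^{-\kappa^{3/2}}$. This is impossible for points in distinct arcs, and the claim follows.

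Reweight $\mathbb P[\,\cdot\mid\mathcal F_a]$ by $\Pi(\mathbf t)$, whose conditional mean is at most $e^{O(\kappa)}\pi(\mathbf t)$. The cycle lengths remain independent. For $l\in\mathcal J$, the new mean of $\cos2\pi\ell_lt$ is

$$\sum_{\mathbf q\in\mathbb Z^{k-1}}\ \prod_{i<k}\hat\nu(q_i)\ \operatorname{Re}\mathbb E\,e\big(\ell_l(\mathbf q\cdot\mathbf t+t)\big)+o(1).$$

We estimate this sum as follows.

- The binomial series gives $\sum_q|\hat\nu(q)|=O(1)$ and $|\hat\nu(q)|=O((1-\varepsilon)^{|q|})$. So the terms with $|\mathbf q|_1>Q/2$ contribute $o(1)$.
- The terms with $\|\mathbf q\cdot\mathbf t+t\|>e^{-n/4}$ contribute $o(1)$, because $|I_l|\ge e^{0.3n}$.
- At most one $\mathbf q$ remains, since the difference of two would contradict the bound on $\tau(\mathbf t)$. By the claim it has $|\mathbf q|_1\ge2$, so its coefficient has modulus at most $\mu'+o(1)$.

The mean is therefore at least $-\mu'-o(1)$. But the arc of $t$ is regular, so $\sum_{l\in\mathcal J}\cos2\pi\ell_lt\le-\mu|\mathcal J|+o(1)$. By Hoeffding's inequality this has reweighted probability at most $e^{-cn}$.

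The points $t_i$ are high, so $1\le e^{O(\kappa^{4/3})}\Pi(\mathbf t)$ on the event in question. By Lemma 4.4 there are $e^{O(\kappa^{15})}$ choices of $t$. So Case 2 contributes $e^{-cn+O(\kappa^{15})}$. ∎

**Theorem 6.4.** *Given $\mathcal G$, the point process $\sum_J\delta_{H_J-m}$ converges in law, in probability, to a Poisson process of intensity $e^{-s}ds$.*

*Proof.* Passing to subsequences, we may fix realizations of $\mathcal G$ along which the conclusions of Lemmas 6.2 and 6.3 hold. By Lemma 6.2(3), we need only count marked arcs.

Let $U$ be a finite union of intervals $(s,s']$ with $-\infty<s<s'\le\infty$, and put $z=\int_Ue^{-s}ds$. Let $X$ be the number of marked arcs with $H_J-m\in U$, and let $X_k$ be the number of free $k$-tuples of such arcs. Let $p_J$ be the probability that $J$ is counted by $X$. By Lemma 6.2(1), $\sum_Jp_J\to z$.

For a free tuple, all cycles in $(a,K)$ are mixing. So the probability that all its arcs are counted is $(1+o(1))\prod_ip_{J_i}$.

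A given free tuple has at most $e^{O(\kappa)-u_a}/\delta$ extensions by one arc that are not free. By Lemma 6.2(2), the sum of $p_J$ over these extensions is at most $e^{-\kappa^2+O(\kappa)}$. Hence

$$\mathbb E[X_k]\to z^k\qquad\text{for every }k\ge1 .$$

With high probability $R_2=\dots=R_k=0$, and then $X_k=X(X-1)\cdots(X-k+1)$. Moreover, we always have

$$X_k(X-k)\le X_{k+1}+R_{k+1}.$$

Thus $\mathbb E[X_kX]$ is bounded. As $X_k\le X^k$, the variables $X_k$ are uniformly integrable.

The sequence $X$ is tight, and each of its limits in law has factorial moments $z^k$. So $X$ converges to a Poisson variable of mean $z$, and $\mathbb EX\to z$. By Kallenberg's criterion [13], convergence of the means and void probabilities for all such $U$ implies convergence of the point processes. ∎

### 6.3. Proof of Theorem 1.2

By Lemma 2.1, the preceding results hold under $\mathbb P_\Theta$, with the environment included in $\mathcal G$.

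**From arcs to the intervals of the theorem.** By Corollary 4.2, with high probability there is no high point within $2\delta$ of an endpoint of the $\lceil\sqrt N\rceil$ intervals. Two arcs that meet the same interval do not form a free pair, and $R_2=0$ with high probability.

So, by (6.1) and Lemma 6.2(3), Theorem 6.4 also holds for the maxima of $W_K-m$ over these intervals. In particular, $\max W_K-m$ is tight. Theorem 4.5 and (2.3) then give $m\ge-\kappa^{1/10}/2$ with high probability.

**Removing the regularization.** Let $V'$ and $W'$ be the objects of Section 2.2 for the exponent $\eta/100$, and put $\kappa'=n^{\eta/100}$. By (2.3) and Corollary 4.2 for that exponent, with high probability, for all $t$ and $j$,

$$W_K(t)\le W_K'(t)+\beta(V-V')(\ell_jt)+o(1)\le O(\kappa')+\beta V(\ell_jt).$$

At any point with $W_K(t)\ge-\kappa^{1/10}$, we therefore have $\|\ell_jt\|\ge\sqrt\varepsilon$ for all $j$. By (2.3),

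$$\beta\log|Z_N(e(t))|-K\lambda-n\le W_K(t)+o(1)$$

everywhere, with equality up to $o(1)$ at these points.

This proves parts 1 and 2 of the theorem with $\mathcal D_N$ replaced by $\mathcal G=\mathcal G^{(\eta)}$, and with the centering

$$m^{(\eta)}_N=(n+K\lambda+m)/\beta.\tag{6.6}$$

**Passing to $\mathcal D_N$.** We apply this result with $\eta=\alpha$ and with $\eta=\alpha/20$. By definition, $\mathcal D_N\subset\mathcal G^{(\alpha)}$.

For $\eta=\alpha/20$, the $\sigma$-field $\mathcal G^{(\eta)}$ involves at most $\lceil\kappa^{16}\rceil$ leading digits of each length, together with the lengths $\ell_j\le e^{O(\kappa^{15})}$ for $j\le a$. So $m_N:=m_N^{(\alpha/20)}$ is $\mathcal D_N$-measurable. We set it equal to $0$ on the exceptional environments.

Let $\Delta_N=\beta(m_N^{(\alpha)}-m_N)$, which is $\mathcal G^{(\alpha)}$-measurable. The Gumbel law has characteristic function $\Gamma(1-i\xi)$. Computing the characteristic function of $\beta(M_N-m_N)$ directly, and then by conditioning on $\mathcal G^{(\alpha)}$, gives

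$$\Gamma(1-i\xi)=\Gamma(1-i\xi)\,\mathbb E_\Theta[e^{i\xi\Delta_N}]+o(1)\qquad(\xi\in\mathbb R).$$

The Gamma function has no zeros, so $\Delta_N\to0$ in probability.

Parts 1 and 2 thus hold given $\mathcal G^{(\alpha)}$ with the centering $m_N$. Averaging, they hold given $\mathcal D_N$. Part 3 follows from Theorem 4.5 and the tightness of $M_N-m_N$. ∎

## References

[1] E. Aïdékon. Convergence in law of the minimum of a branching random walk. *Ann. Probab.* 41 (2013).

[2] L.-P. Arguin, D. Belius and P. Bourgade. Maximum of the characteristic polynomial of random unitary matrices. *Comm. Math. Phys.* 349 (2017).

[3] M. Bramson. Maximal displacement of branching Brownian motion. *Comm. Pure Appl. Math.* 31 (1978).

[4] M. Bramson, J. Ding and O. Zeitouni. Convergence in law of the maximum of the two-dimensional discrete Gaussian free field. *Comm. Pure Appl. Math.* 69 (2016).

[5] R. Chhaibi, T. Madaule and J. Najnudel. On the maximum of the CβE field. *Duke Math. J.* 167 (2018).

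[6] N. Cook and H. Gu. Preprint on the maximum of Poissonian log-correlated fields; see the discussion in [16].

[7] N. Cook and O. Zeitouni. Maximum of the characteristic polynomial for a random permutation matrix. *Comm. Pure Appl. Math.* 73 (2020), 1660–1731.

[8] K. Dang and D. Zeindler. The characteristic polynomial of a random permutation matrix at different points. *Stochastic Process. Appl.* 124 (2014).

[9] Q. François. Characteristic polynomial of generalized Ewens random permutations. arXiv:2504.01484.

[10] Y. V. Fyodorov, G. A. Hiary and J. P. Keating. Freezing transition, characteristic polynomials of random matrices, and the Riemann zeta function. *Phys. Rev. Lett.* 108 (2012).

[11] B. M. Hambly, P. Keevash, N. O'Connell and D. Stark. The characteristic polynomial of a random permutation matrix. *Stochastic Process. Appl.* 90 (2000).

[12] C. Hughes, J. Najnudel, A. Nikeghbali and D. Zeindler. Random permutation matrices under the generalized Ewens measure. *Ann. Appl. Probab.* 23 (2013), 987–1024.

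[13] O. Kallenberg. *Random Measures, Theory and Applications.* Springer, 2017, Chapter 4.

[14] M. Drmota and R. F. Tichy. *Sequences, Discrepancies and Applications.* Lecture Notes in Math. 1651, Springer, 1997, Theorem 1.21.

[15] X. Kriechbaum. Tightness for branching random walk in time-inhomogeneous random environment. Preprint.

[16] Z. Lu. Spectral extremes under exact cycle conditioning. arXiv:2609.13331.

[17] B. Mallein and P. Miłoś. Maximal displacement of a supercritical branching random walk in a time-inhomogeneous random environment, arXiv:1507.08835; and Brownian motion and random walk above quenched random wall, arXiv:1507.08578.

[18] A. Nikeghbali and D. Zeindler. The generalized weighted probability measure on the symmetric group and the asymptotic behavior of the cycles. *Ann. Inst. Henri Poincaré Probab. Stat.* 49 (2013).

[19] E. Paquette and O. Zeitouni. The maximum of the CUE field. *Int. Math. Res. Not.* (2018).

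[20] E. Paquette and O. Zeitouni. The extremal landscape for the CβE ensemble. *Forum Math. Sigma* 13 (2025).
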